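\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Vp}{\mathcal V_\perp}
\newcommand{\Ha}{\mathsf H}

\title{Defect resonances of truncated structures in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lu, Marzuola and Watson showed that cutting off a one-dimensional crystal at distance $M$ from a defect turns a positive defect eigenvalue into an exponentially close resonance. They conjectured the same for isolated eigenvalues in any dimension, without periodicity. We prove this for all positive isolated eigenvalues and all locally bounded potentials that are bounded below. If $\eps_M$ is the size of the eigenfunctions beyond radius $M-1$, an eigenvalue of multiplicity $m$ produces at least $m$ resonances within $O(\eps_MM^d\log M)$. In one dimension the distance has order $\eps_M^2$, but an example in the plane shows that the first power of $\eps_M$ is optimal in general. For bounded potentials we recover the second power, the exact number of resonances and an asymptotic formula, for all radii outside a set of finite measure. This holds if the potential has a strict sign at infinity, and for any bounded potential after adding almost any constant.
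\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A solution of
\[
i\partial_t\psi=H\psi,\qquad H=-\Delta+V(x),\qquad x\in\R^d,
\]
that starts in an eigenfunction of $H$ is trapped forever. In crystals and photonic structures such eigenfunctions are created by defects, and their eigenvalues lie in gaps of the bulk spectrum. A finite sample is better described by
\[
H_M=-\Delta+V\one_{B_M},\qquad B_M=\{|x|<M\},
\]
which has no positive eigenvalues. One expects an eigenvalue $E>0$ of $H$ to survive as a \emph{resonance} of $H_M$: a pole of the resolvent continued from $\Im z>0$ across the positive axis. The imaginary part of the pole sets the lifetime of the trapped wave \cite{DZ}.

Lu, Marzuola and Watson \cite{LMW} confirmed this when $d=1$ and $V$ is smooth and periodic outside a compact set. If the eigenfunction decays like $e^{-k|x|}$, they find a unique resonance within $M^{-2}e^{-kM}$ of $E$. It lies at distance of order $e^{-2kM}$, and they compute it up to $O(e^{-4kM})$. They close by conjecturing that an exponentially close resonance exists in every dimension, assuming only that $E$ is isolated in the spectrum.

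Higher dimensions bring a new phenomenon. The surface of the sample can carry long-lived states of its own, with energies inside the gap, and these can mix with the defect state. We prove the conjecture for $E>0$, with multiplicities, by an argument that is insensitive to such states. We then show that they really can change the answer: in the plane, the nearest resonance may lie at roughly the square root of the distance predicted by the one-dimensional theory. Finally we show that this is exceptional. For typical truncations, the count and the asymptotics of \cite{LMW} extend to all dimensions.

The proofs reduce the problem to the ball by the outgoing Dirichlet-to-Neumann map. Existence comes from a maximum principle, the asymptotics from a Schur complement, and the control of surface states from averaging over a parameter.

\subsection{Outline of paper}
Section \ref{s:results} states the results. Sections \ref{s:exist} and \ref{s:asymp} derive existence and asymptotics from two lemmas, which are proved in Sections \ref{s:dtn} and \ref{s:circle}. Section \ref{s:gamma} controls the surface states, and Section \ref{s:example} constructs the example. Section \ref{s:further} treats $E\le0$, and Section \ref{s:concl} lists what remains open.

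\subsection{Related work}
Besides \cite{LMW}, exponential convergence is known for one-dimensional photonic crystals with a defect \cite{LS13,Lin} and for wells surrounded by a thick barrier \cite{DSSW,LS15}. It is also known for a discrete capacitance model of resonator arrays \cite{ADH}. Klopp \cite{Kl} studied truncated ergodic operators in one dimension. The recent work \cite{SM} extends the method of \cite{LMW} to reflection zeros, again in one dimension.

Our existence proof follows the passage from quasimodes to resonances due to Tang and Zworski \cite{TZ} and, with multiplicities, Stefanov \cite{St99}; this route is suggested in \cite{LMW}. The bare existence statement can probably also be extracted from those papers by rescaling with $h=1/M$, though we have not seen this recorded. We give a direct proof with an explicit bound. Section \ref{s:gamma} borrows the fractional moments of Aizenman and Molchanov \cite{AM}, Wegner's eigenvalue count \cite{We}, and the observation that a state which barely radiates is a quasimode of a self-adjoint problem \cite{St00}. The example uses the device of von Neumann and Wigner \cite{vNW} of choosing a solution first and reading off the potential.

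\section{Statement of main results}\label{s:results}

\subsection*{Notation}
Let $W$ be bounded, real and zero outside $B_R$. Write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_{-1}$ for the norms of $L^2(B_R)$, $H^1(B_R)$ and the dual of $H^1(B_R)$. Let $\gamma$ be the trace on $S_R=\partial B_R$, and $\|u\|_S=\|\gamma u\|_{L^2(S_R)}$. The pairing $(\cdot,\cdot)$ is bilinear, and $\top$ denotes the transpose.

For $\Im z>0$, let $\Lambda(z)$ send Dirichlet data on $S_R$ to the radial derivative of the decaying solution of $(-\Delta-z)u=0$ outside $B_R$. It continues across the positive axis (Lemma \ref{l:dtn}). Define the symmetric operator $T(z)$, from $H^1(B_R)$ to its dual, by
\begin{equation}\label{e:T}
(T(z)u,v)=\int_{B_R}\big(\nabla u\cdot\nabla v+(W-z)uv\big)-\int_{S_R}(\Lambda(z)u)\,v .
\end{equation}
For $\Im z>0$, $T(z)^{-1}$ is the resolvent of $-\Delta+W$ restricted to $B_R$. So the resonances are the points where $T(z)$ is not invertible. We count them with their algebraic multiplicity in the sense of Gohberg and Sigal \cite[Appendix C]{DZ}.

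\subsection*{Existence}
\begin{assumption}\label{a:1}
$V$ is real and locally bounded, with $V\ge-C_0$. The number $E>0$ is an eigenvalue of $H$, and $X\subset\ker(H-E)$ is a subspace of dimension $1\le m<\infty$.
\end{assumption}
We measure the tails of the eigenfunctions by
\[
\eps_M=\max\{\|\Phi\|_{L^2(|x|>M-1)}:\ \Phi\in X,\ \|\Phi\|_{L^2(\R^d)}=1\},
\]
which is positive by unique continuation. The first theorem allows samples of any shape.

\begin{theorem}\label{t:exist}
Under Assumption \ref{a:1} there is $C$, depending only on $d,E,m,C_0$, with the following property. Let $R\ge M\ge C$. Let $W\ge-C_0$ be bounded and real, equal to $V$ in $B_M$ and to $0$ outside $B_R$. If
\[
\delta:=C\eps_MR^d\log R\le\frac1{CR},
\]
then $-\Delta+W$ has at least $m$ resonances in $\{|z-E|<\delta,\ \Im z<0\}$.
\end{theorem}

\begin{corollary}[The conjecture of \cite{LMW} for $E>0$]\label{c:conj}
Let $V$ be real, locally bounded and bounded below, and let $E>0$ be an isolated point of $\sigma(H)$. For each finite $m\le\dim\ker(H-E)$ there is $\kappa>0$ such that, for all large $M$, $H_M$ has at least $m$ resonances in $\{|z-E|<e^{-\kappa M},\ \Im z<0\}$. The ball may be centered at any fixed point.
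\end{corollary}
\begin{proof}
Integrate the Combes--Thomas estimate \cite{CT} over a small circle around $E$. This shows that the eigenprojection maps compactly supported functions to functions with exponentially small $L^2$ tails. Their images are dense in the eigenspace, so we can choose $X$ with $\eps_M$ exponentially small. Apply Theorem \ref{t:exist} with $R=M$.
\end{proof}

The power of $\eps_M$ in Theorem \ref{t:exist} cannot be raised, even for truncation to a ball.

\begin{theorem}\label{t:sharp}
There is a bounded real $V$ on $\R^2$ whose spectrum begins with a simple isolated eigenvalue $E>0$, and there are $\kappa>0$ and $M_n\to\infty$, such that $\eps_{M_n}=e^{-\kappa M_n+o(M_n)}$ and $H_{M_n}$ has no resonance in
\[
|z-E|\le e^{-3\sqrt{M_n}}\,\eps_{M_n}.
\]
\end{theorem}

\subsection*{Uniqueness and asymptotics}
\begin{assumption}\label{a:2}
$V$ is real and bounded, $E>0$ is an isolated eigenvalue of finite multiplicity $m$, and $X=\ker(H-E)$.
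\end{assumption}
Now $\eps_M$ is exponentially small. Take $R=M$ and $W=V\one_{B_M}$. Choose a real basis $\phi_1,\dots,\phi_m$ of $X$ that is orthonormal in $L^2(B_M)$, and let $\Psi\alpha=\sum\alpha_j\phi_j$ for $\alpha\in\C^m$. Put $\Vp=\{u\in H^1(B_M):\Psi^\top u=0\}$, and let $T_\perp(z)$ be the restriction of the form \eqref{e:T} to $\Vp$. Define
\[
G(z)=T_\perp(z)^{-1},\qquad \Gamma_M=\max\{1,\|G(E)\|_{-1\to1}\}.
\]
Thus $\Gamma_M$ is the response of the sample once the defect states are removed. It is large when a surface state has energy near $E$. The failure of the eigenfunctions to be outgoing is
\[
\Theta(z)=\partial_r\Psi-\Lambda(z)\gamma\Psi:\ \C^m\to L^2(S_M),
\]
which generalizes the function $\Theta$ of \cite{LMW}. Finally define the $m\times m$ matrix
\begin{equation}\label{e:Sigma}
\Sigma(z)=(\gamma\Psi)^\top\Theta(z)-\Theta(z)^\top\gamma\,G(z)\,\gamma^\top\Theta(z).
\end{equation}

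\begin{theorem}\label{t:asymp}
Under Assumption \ref{a:2} there are $c,c',C>0$ such that the following holds whenever $M$ is large and $M\Gamma_M^2\eps_M^2\le c'$.
\begin{enumerate}
\item $H_M$ has exactly $m$ resonances $z_j$ in $|z-E|\le c/(M\Gamma_M)$, and $|z_j-E|\le C\Gamma_M\eps_M^2$.
\item The eigenvalues $\sigma_j$ of $\Sigma(E)$ can be ordered so that
\[
|z_j-E-\sigma_j|\le C\Gamma_M\eps_M^2\,(M\Gamma_M^2\eps_M^2)^{1/m}.
\]
\item If $m=1$ and $\tilde\phi=\phi_1-G(E)\gamma^\top\Theta(E)$, then
\[
\Im\Sigma(E)=-\int_{S_M}\big((\Im\Lambda(E))\tilde\phi\big)\,\overline{\tilde\phi}.
\]
\end{enumerate}
If $d=1$, the explicit factors $M$ can be omitted.
\end{theorem}

\begin{theorem}\label{t:gamma}
Let Assumption \ref{a:2} hold.
\begin{enumerate}
\item If $d=1$, then $\Gamma_M\le C$ for all large $M$.
\item For almost every $t>-E$, the pair $(V+t,E+t)$ satisfies $\Gamma_M\le M^{4d+4}$ for all $M$ outside a set of finite measure, and also for all large integers $M$.
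\item If $V\ge c_1>0$ outside a compact set, or $V\le-c_1<0$ outside a compact set, then $\Gamma_M\le M^{4d+4}$ for all $M$ outside a set of finite measure.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:summary}
For the radii in parts (2) and (3) of Theorem \ref{t:gamma}, once $M$ is large, there are exactly $m$ resonances within $cM^{-4d-5}$ of the eigenvalue. They lie within $CM^{4d+4}\eps_M^2$ of it, and a simple eigenvalue is shifted by $\Sigma+O(M^{12d+13}\eps_M^4)$, with $\Sigma$ evaluated at the eigenvalue.

If $d=1$, then for all large $M$ there is exactly one resonance $z^*$ in a disc of fixed radius around $E$, and
\[
z^*=E+\Sigma(E)+O(\eps_M^4),\qquad c\,\eps_M^2\le-\Im z^*\le C\eps_M^2 .
\]
\end{corollary}

Only the lower bound on $-\Im z^*$ needs a further argument, which is given in Section \ref{s:gamma1}. In the setting of \cite{LMW}, $\eps_M$ is comparable to $e^{-kM}$. So even for $d=1$ the corollary removes periodicity and smoothness, and replaces an exponentially small disc of uniqueness by a fixed one.

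\section{Existence of resonances}\label{s:exist}

Constants $c,C$ may change from line to line, but never depend on $M$ or $R$. We use the trace inequality $\|u\|_S^2\le C\|u\|\|u\|_1$. It holds uniformly for $R\ge1$, also with $B_R$ replaced by the shell $R-\frac12<|x|<R$.

\begin{lemma}\label{l:dtn}
For large $R$, and uniformly for $E$ in compact subsets of $(0,\infty)$:
\begin{enumerate}
\item $\Lambda(z)=\Lambda^0+B(z)$, where $\Lambda^0\le0$ is independent of $z$ and bounded from $H^1(S_R)$ to $L^2(S_R)$ uniformly in $R$. The operator $B(z)$ is holomorphic, with norm at most $C$ on $L^2(S_R)$, for $|z-E|<2c_0/R$. If $d=1$, this holds in a fixed disc.
\item $\Im\Lambda(E)$ is nonnegative, injective, and has norm at most $C$.
\item For $d=2$, let $\Lambda_j$ be the eigenvalue of $\Lambda(E)$ on $e^{\pm ij\theta}$, $j\ge0$. Then $-\Re\Lambda_j$ is nonnegative and nondecreasing in $j$. If $E\le\frac32$, $R$ is an integer and $j\ge10R$, then $\Im\Lambda_j\le Ce^{-10R}$.
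\end{enumerate}
\end{lemma}
The proof is in Section \ref{s:dtn}. Part (1) and Cauchy's estimate give
\begin{equation}\label{e:lip}
\|T(z)-T(E)\|_{1\to-1}\le CR|z-E|\qquad(|z-E|\le c_0/R).
\end{equation}
If $W\ge-C_0$, the trace inequality gives $\Re(T(z)u,\bar u)\ge\frac12\|\nabla u\|^2-(C_1-1)\|u\|^2$ for some $C_1$. Let $P$ be the spectral projection of the Neumann Laplacian of $B_R$ onto $[0,4C_1]$. By scaling and Weyl's law its rank is $N\le CR^d$. Moreover
\begin{equation}\label{e:gard}
\Re(T(z)u,\bar u)+C_1\|Pu\|^2\ge\tfrac14\|u\|_1^2\qquad(|z-E|<2c_0/R).
\end{equation}
In particular $T(z)$ is Fredholm of index zero. It is invertible for $\Im z>0$ by self-adjointness. It is also invertible for real $z$. Indeed, if $T(z)u=0$, then Lemma \ref{l:dtn}(2) forces $\gamma u=0$. So $u$ extends by zero to a solution on $\R^d$, and vanishes by unique continuation.

\begin{lemma}\label{l:circle}
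Let $W\ge-C_0$, let $R$ be large and $0<\delta\le c_0/R$, and put $\rho=\delta/(R^d\log R)$. Suppose there are fewer than $m$ resonances in $|z-E|<\delta$. Then there is a circle $\mathcal C$, centered at $E$ with radius in $[\rho/2,\rho]$, on which $\|T(z)^{-1}\|_{-1\to1}\le C/\rho$. Moreover $\oint_{\mathcal C}T(z)^{-1}dz$ has rank less than $m$.
\end{lemma}
The proof is in Section \ref{s:circle}.

\begin{proof}[Proof of Theorem \ref{t:exist}]
Let $\chi$ be a cutoff equal to $1$ on $B_{M-2/3}$ and supported in $B_{M-1/3}$. For $\Phi\in X$ we have $(-\Delta+W-E)\chi\Phi=[-\Delta,\chi]\Phi$. By Caccioppoli's inequality, which uses only $V\ge-C_0$, this has norm at most $C\eps_M\|\Phi\|_{L^2(\R^d)}$. So an isometry $J$ from $\C^m$ onto $\chi X\subset L^2(B_R)$ satisfies
\begin{equation}\label{e:quasi}
T(z)J=(E-z)J+J',\qquad\|J'\|\le C\eps_M .
\end{equation}
If the conclusion failed, then on the circle of Lemma \ref{l:circle} we would have
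\[
J^*T(z)^{-1}J=(E-z)^{-1}\big(I-J^*T(z)^{-1}J'\big)=(E-z)^{-1}\big(I+O(\eps_M/\rho)\big).
\]
The ratio $\rho/\eps_M$ is the constant in the theorem. When it is large, the integral of this matrix over $\mathcal C$ is invertible. This contradicts the rank bound.
\end{proof}

\section{Asymptotics of the resonances}\label{s:asymp}

\begin{proof}[Proof of Theorem \ref{t:asymp}]
Elliptic regularity gives $\|\phi_j\|_{H^2(|x|>M-1/2)}\le C\eps_M$. Hence $\|\gamma\Psi\|+\|\Theta(z)\|\le C\eps_M$. By Green's formula,
\begin{equation}\label{e:TPsi}
T(z)\Psi=(E-z)\Psi+\gamma^\top\Theta(z).
\end{equation}
Let $r=c/(M\Gamma_M)$ with $c$ small. By \eqref{e:lip}, $\|G(z)\|\le2\Gamma_M$ for $|z-E|\le2r$. Since $G\Psi=0$ and $\Psi^\top G=0$, the Schur complement of $T_\perp(z)$ in $T(z)$ is
\[
\Psi^\top T\Psi-\Psi^\top TGT\Psi=E-z+\Sigma(z).
\]
So the resonances in this disc are the zeros of $\det(E-z+\Sigma(z))$, with the same multiplicities. There $\|\Sigma(z)\|\le s:=C\Gamma_M\eps_M^2$. Cauchy's estimate gives $\|\Sigma'(z)\|\le\eta:=s/r$ for $|z-E|\le r$, and $\eta<4^{-m}$ if $c'$ is small.

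Since $s<r$, the argument principle gives exactly $m$ zeros in $|z-E|\le r$. At each of them $z-E$ is an eigenvalue of $\Sigma(z)$, so $|z-E|\le s$. This proves (1).

Let $\tau=4s\eta^{1/m}\le s$, and let $w$ lie on the boundary of the union of the discs $|w-\sigma_j|<\tau$. An invertible $m\times m$ matrix satisfies $\|F^{-1}\|\le\|F\|^{m-1}/|\det F|$. Therefore
\[
\|(\Sigma(E)-w)^{-1}\|\,\|\Sigma(E+w)-\Sigma(E)\|\le\frac{(3s)^{m-1}}{\tau^m}\,2s\eta<1 .
\]
Each component of the union thus contains as many points $z_j-E$ as points $\sigma_j$. Its diameter is at most $2m\tau$, which proves (2).

For (3), the functional $T(E)\tilde\phi$ vanishes on $\Vp$, and pairing with $\phi_1$ gives
\begin{equation}\label{e:tilde}
T(E)\tilde\phi=\Sigma(E)\phi_1,\qquad(\phi_1,\tilde\phi)=1 .
\end{equation}
Pair with $\overline{\tilde\phi}$ and take imaginary parts. When $d=1$, \eqref{e:lip} holds in a fixed disc without the factor $R$, so we may take $r=c/\Gamma_M$.
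\end{proof}

\section{Proof of Lemma \ref{l:dtn}: Bounding the Dirichlet-to-Neumann map}\label{s:dtn}

Put $k=\sqrt z$. If $d=1$ then $\Lambda=ik$, so let $d\ge2$. Write $\Ha_\nu$ for the Hankel function of the first kind, and $p_\nu=\Ha_{\nu-1}/\Ha_\nu$. On spherical harmonics of degree $j$, with $\nu=j+d/2-1$, the operator $\Lambda(z)$ is multiplication by
\begin{equation}\label{e:symbol}
-\frac{j+d-2}R+k\,p_\nu(kR).
\end{equation}
The first term defines $\Lambda^0$. The Bessel recurrences give
\begin{equation}\label{e:rec}
p_\nu'=-1-p_\nu^2+\frac{2\nu-1}x\,p_\nu,\qquad p_{\nu+1}=\frac1{2\nu/x-p_\nu}.
\end{equation}
We also use Nicholson's formula \cite[\S13.73]{Wa}:
\begin{equation}\label{e:nich}
|\Ha_\nu(x)|^2=\frac8{\pi^2}\int_0^\infty K_0(2x\sinh t)\cosh(2\nu t)\,dt\qquad(x>0).
\end{equation}
It shows that $|\Ha_\nu(x)|$ increases with $|\nu|$ and decreases with $x$. Hence $|p_\nu(x)|\le1$ for $x>0$ and $\nu\ge\frac12$. Also $|p_0(x)|\le2$ for large $x$.

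Let $x_0=\sqrt ER$. For $\nu\le2x_0+3$, the differential equation in \eqref{e:rec} has bounded coefficients near $x_0$. So $p_\nu$ is holomorphic and $|p_\nu|\le3$ in a complex disc $|x-x_0|\le c\le1$ of fixed radius. For $\nu\ge2x_0+2$ we have $|2\nu/x|\ge4$ in that disc, so $|p_\nu|\le3$ implies $|p_{\nu+1}|\le1$. Induction proves (1).

By the Wronskian identity, \eqref{e:symbol} has imaginary part $2/(\pi R|\Ha_\nu(x_0)|^2)>0$ at $z=E$. Together with (1) this gives (2).

For $d=2$, \eqref{e:nich} shows that $-2R\Re\Lambda_j$ is the mean of $\varphi(2x_0\sinh t)$, where $\varphi(s)=sK_1(s)/K_0(s)$, against the weight $K_0(2x_0\sinh t)\cosh 2jt$. The function $\varphi$ is positive, and it is increasing because $s\varphi'=\varphi^2-s^2$ and $K_1>K_0$. For $j'>j$ the ratio $\cosh2j't/\cosh2jt$ also increases with $t$. So the mean increases with $j$. Finally, if $E\le\frac32$ and $\nu\ge3R$, then \eqref{e:rec} gives $|p_{\nu+1}(x_0)|\le\frac13$. Hence $\Im\Lambda_j\le9^{-7R}\Im\Lambda_{3R}$ for $j\ge10R$. \qed

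\section{Proof of Lemma \ref{l:circle}: Bounding $T(z)^{-1}$ on a circle}\label{s:circle}

By \eqref{e:gard}, $T_1(z)=T(z)+C_1P$ has an inverse of norm at most $4$. On the range of $P$ define the $N\times N$ matrix $A(z)=I-C_1PT_1(z)^{-1}P$. Then
\begin{equation}\label{e:wood}
T^{-1}=T_1^{-1}+C_1T_1^{-1}PA^{-1}PT_1^{-1},\qquad A^{-1}=I+C_1PT^{-1}P .
\end{equation}
The resonances are the zeros of $\det A$, with multiplicity. By the local Smith form of $A$, the residue of $T^{-1}$ at a resonance has rank at most the multiplicity. This gives the rank assertion. For $|z-E|\le\delta$ we have $\|A\|\le C$ and $\|A'\|\le CR$. By self-adjointness, $\|A(z)^{-1}\|\le C/\Im z$ when $\Im z>0$.

Let $z_1,\dots,z_n$, with $n<m$, be the resonances in $|z-E|<\delta$. Let $\beta$ be the Blaschke product of this disc with these zeros, and put $Y=R^d\log R$.

\emph{A crude bound.} Let $z_0=E+i\delta/4$ and $\tilde A(z)=A(z)A(z_0)^{-1}$. Then $\|\tilde A\|\le CR$ in the disc, and $\tilde A(z_0)=I$. So $\det\tilde A/\beta$ has no zeros, is bounded by $(CR)^N\le e^{CY}$, and has modulus at least $1$ at $z_0$. Harnack's inequality, applied to $CY-\log|\det\tilde A/\beta|$, gives $|\det\tilde A|\ge e^{-CY}|\beta|$ for $|z-E|\le\delta/2$. Since $\|\tilde A^{-1}\|\le\|\tilde A\|^{N-1}/|\det\tilde A|$, we obtain
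\begin{equation}\label{e:crude}
\|\beta(z)A(z)^{-1}\|\le e^{CY}/\delta\qquad(|z-E|\le\delta/2).
\end{equation}

\emph{The maximum principle.} Recall that $\rho=\delta/Y$, and set
\[
b(z)=\prod_{j=1}^n\frac{z-z_j}{z-\bar z_j-2i\rho},\qquad\mathcal D=\{|z-E-i\rho|<\delta/4,\ \Im z<\rho\}.
\]
Since $\Im z_j<0$, we have $|b|\le(2Y)^n|\beta|$ on $\overline{\mathcal D}$. So $bA^{-1}$ is holomorphic there, and bounded by $e^{CY}/\rho$. On the flat side of $\mathcal D$ we have $|b|=1$, so there the bound is $C/\rho$. Seen from a point with $|z-E|\le\rho$, the curved side has harmonic measure at most $C\rho/\delta=C/Y$. Since $\log\|bA^{-1}\|$ is subharmonic,
\[
\|b(z)A(z)^{-1}\|\le C/\rho\qquad(|z-E|\le\rho).
\]
Choose a radius in $[\rho/2,\rho]$ that differs from every $|z_j-E|$ by at least $\rho/(4m)$. On that circle $|z-\bar z_j-2i\rho|\le|z-z_j|+4\rho$, so $|b|^{-1}\le(1+16m)^m$. Now \eqref{e:wood} finishes the proof. \qed

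\section{Proof of Theorem \ref{t:gamma}: Bounding $\Gamma_M$}\label{s:gamma}

We first use the spectral gap to show that an approximate null vector of $T_\perp(E)$ must be visible on the surface. If $g\in L^2(\R^d)$ is orthogonal to $X$, there is $v_g$ with
\[
(H-E)v_g=g,\qquad\|v_g\|_{H^2(\R^d)}\le C\|g\|_{L^2(\R^d)}.
\]
After subtracting an element of $X$, we may assume $v_g|_{B_M}\in\Vp$. Green's formula and Lemma \ref{l:dtn}(1) give, for $u\in H^1(B_M)$,
\begin{equation}\label{e:dual}
\Big|\int_{B_M}ug-(T(E)u,v_g)\Big|=\Big|\int_{S_M}u\,(\Lambda(E)v_g-\partial_rv_g)\Big|\le C\|u\|_S\|g\|_{L^2(\R^d)}.
\end{equation}
For $u\in\Vp$ we may take $g=\bar u\one_{B_M}$. Combining the result with \eqref{e:gard},
\begin{equation}\label{e:gap}
\|u\|_1\le C\big(\|T_\perp(E)u\|+\|u\|_S\big)\qquad(u\in\Vp),
\end{equation}
where $\|T_\perp(E)u\|$ is the norm in the dual of $\Vp$. By Lemma \ref{l:dtn}(2), a null vector of $T_\perp(E)$ has zero trace. So \eqref{e:gap} shows that $\Gamma_M<\infty$ for all large $M$.

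\subsection{One dimension}\label{s:gamma1}
Here $\sqrt E\|u\|_S^2=|\Im(T(E)u,\bar u)|\le\|T_\perp(E)u\|\|u\|_1$ for $u\in\Vp$. With \eqref{e:gap}, this proves part (1).

We now complete Corollary \ref{c:summary}. By constancy of the Wronskian, $m=1$. Let $\tau=\|\phi_1\|_{L^2(|x|>M)}$, and apply \eqref{e:dual} with $u=\tilde\phi$ and $g=\phi_1\one_{|x|>M}-\tau^2\phi_1\one_{B_M}$. By \eqref{e:tilde}, the left side equals $\tau^2$. Hence $\|\tilde\phi\|_S\ge c\tau$. Gronwall's inequality for the eigenvalue equation gives $\tau\ge c\,\eps_M$. So $-\Im\Sigma(E)=\sqrt E\|\tilde\phi\|_S^2\ge c\,\eps_M^2$.

\subsection{Almost every shift}
For the pair $(V+t,E+t)$, put $\zeta=E+t$. The form that defines $\Gamma_M$ is
\[
(S(\zeta)u,v)=\int_{B_M}\big(\nabla u\cdot\nabla v+(V-E)uv\big)-\int_{S_M}(\Lambda(\zeta)u)\,v,\qquad u,v\in\Vp .
\]
Let $\Im\zeta>0$ and $f=S(\zeta)u$. Extend $u$ to $U\in H^1(\R^d)$ by the decaying solution of $(-\Delta-\zeta)U=0$. Whenever $v\in H^1(\R^d)$ and $v|_{B_M}\in\Vp$,
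\[
(f,v)=\int_{\R^d}\big(\nabla U\cdot\nabla v+(V-E)Uv\big)-\int_{|x|>M}(V-E+\zeta)Uv .
\]
The choice $v=\bar U$ gives
\[
\Im\zeta\,\|U\|^2_{L^2(|x|>M)}\le\|f\|\|u\|_1,\qquad\|\nabla U\|_{L^2(\R^d)}^2\le C_\zeta\|U\|_{L^2(\R^d)}^2+\|f\|\|u\|_1 .
\]
The choice $v=v_g$, with $g=\bar u\one_{B_M}$, gives $\|u\|\le C_\zeta(\|f\|+\|U\|_{L^2(|x|>M)})$. Together these yield $\|u\|_1\le C_\zeta\|f\|$. By symmetry, $\mathcal G(\zeta)=S(\zeta)^{-1}$ exists and is holomorphic in the upper half-plane, and $\|\mathcal G(i)\|\le C$ uniformly in $M$.

Fix a compact interval $I\subset(0,\infty)$. For large $M$, $\mathcal G$ is continuous up to $I$, by Lemma \ref{l:dtn} and the finiteness of $\Gamma_M$. For real $f\in L^2(B_M)$, the function $F(\zeta)=(\mathcal G(\zeta)f,f)$ has $\Im F\ge0$. Hence $\Re(e^{-i\pi/4}F^{1/2})$ is harmonic and at least $|F|^{1/2}/\sqrt2$. The Poisson formula gives Kolmogorov's bound
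\begin{equation}\label{e:kol}
\int_I|F(\zeta)|^{1/2}d\zeta\le C_I|F(i)|^{1/2}\le C_I\|f\|.
\end{equation}
For $\zeta\in I$, \eqref{e:gard} gives $\|\mathcal Gf\|_1\le C(\|f\|_{-1}+\|P\mathcal Gf\|)$. We use this twice, with a transposition in between:
\[
\|\mathcal G\|_{-1\to1}\le C(1+\|P\mathcal G\|)=C(1+\|\mathcal GP\|)\le C(1+\|P\mathcal GP\|).
\]
By polarization, \eqref{e:kol} applies to each of the $N^2$ entries of $P\mathcal GP$ in a real orthonormal basis. So $\int_I\Gamma_M^{1/2}d\zeta\le C_IM^{2d}$, and
\[
|\{\zeta\in I:\Gamma_M>M^{4d+4}\}|\le C_IM^{-2}.
\]
After rescaling to the unit ball, the forms depend continuously on $(M,\zeta)$, so the sets involved are measurable. Fubini's theorem and the Borel--Cantelli lemma give part (2).

\subsection{Potentials with a sign}
We need two facts that hold for any $W\ge-C_0$. Write
\[
T(E)=Q-i\gamma^\top(\Im\Lambda(E))\gamma .
\]
The real form $Q$ defines a self-adjoint operator on $L^2(B_R)$ with compact resolvent. Since $\|(\Im\Lambda(E))^{1/2}\gamma u\|^2=|\Im(T(E)u,\bar u)|$, we have
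\begin{equation}\label{e:Q1}
\|Qu\|_{-1}\le\|T(E)u\|_{-1}+C\big(\|T(E)u\|_{-1}\|u\|_1\big)^{1/2}.
\end{equation}
Let $\Pi_\tau$ be the spectral projection of $Q$ onto $[-\tau,\tau]$, where $0<\tau\le1$. The spectral theorem and \eqref{e:gard} give
\begin{equation}\label{e:Q2}
\|(1-\Pi_\tau)u\|_1\le C\tau^{-1}\|Qu\|_{-1}.
\end{equation}

By part (1) we may assume $d\ge2$. Let $n$ be a large integer and $\eta=n^{-4d-4}$. Call $M\in[n,n+1]$ \emph{bad} if $\Gamma_M>1/\eta$. For bad $M$ there is $u\in\Vp$ with $\|u\|_1=1$ and $\|T_\perp(E)u\|\le\eta$. By \eqref{e:gap}, $\|u\|_{L^2(S_M)}\ge c$. By \eqref{e:TPsi} and symmetry, $\|T(E)u\|_{-1}\le C(\eta+\eps_M)\le C\eta$.

Now work in the fixed ball $B_R$ with $R=n+2$. Let $Q_M$ be the operator $Q$ there for $W=V\one_{B_M}$. Extend $u$ to $U\in H^1(B_R)$ as an outgoing solution at energy $E$. Then $\|T(E)U\|_{-1}\le C\eta$ on $B_R$ as well. Since $|\Ha_\nu|$ is decreasing, $\|U\|\le C$, and then $\|U\|_1\le C$ by \eqref{e:gard}.

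Take $\tau=C_2\eta^{1/2}$ with $C_2$ large. Then \eqref{e:Q1} and \eqref{e:Q2} give $\|\Pi_\tau U\|_{L^2(S_M)}\ge c/2$. Let $\mu_1(M)\le\mu_2(M)\le\cdots$ be the eigenvalues of $Q_M$, with orthonormal eigenfunctions $e_j$. By Cauchy--Schwarz,
\begin{equation}\label{e:bad}
\sum_{|\mu_j(M)|\le\tau}\|e_j\|^2_{L^2(S_M)}\ge c\qquad\text{for bad }M .
\end{equation}
The difference $Q_{M+s}-Q_M$ is multiplication by $V\one_{M<|x|<M+s}$. This form has a fixed sign, and has norm $O(s)$ on $H^1(B_R)$. So the $\mu_j$ are Lipschitz and monotone in the same direction. First-order perturbation theory on each eigenspace shows that, for almost every $M$, the left side of \eqref{e:bad} is at most $c_1^{-1}\sum_{|\mu_j|\le\tau}|\mu_j'(M)|$.

By comparison with the Neumann Laplacian, at most $Cn^d$ of the $\mu_j$ ever enter $[-\tau,\tau]$. By monotonicity, each contributes at most $2\tau$ to the integral of the last sum over $[n,n+1]$. So the bad set has measure at most $Cn^d\tau\le Cn^{-d-2}$. This is summable in $n$, which proves part (3). \qed

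\section{Proof of Theorem \ref{t:sharp}: A surface state that mixes with the defect}\label{s:example}

We place a thin well just inside $S_M$. It will carry a surface state of energy $E$ which barely radiates, yet reaches the defect with amplitude about $e^{-\kappa M}$. A barrier just outside $S_M$ hides the well from the untruncated operator. We use polar coordinates $(r,\theta)$ on $\R^2$.

Integrating $|v(r)|^2\le2|v(r+h)|^2+2h\int_r^{r+h}|\partial_rv|^2$ gives
\begin{equation}\label{e:ring}
A\int_{M-h<r<M}|v|^2\le2A\int_{M<r<M+h}|v|^2+\int_{|r-M|<h}|\partial_rv|^2\qquad\text{if }2Ah^2\le1 .
\end{equation}

\begin{lemma}\label{l:ring}
There are absolute constants $h\in(0,\frac12]$ and $A_0$, with $2A_0h^2\le1$, such that the following holds. Let $D$ be bounded, real and compactly supported. Suppose $-\Delta+2+D$ has ground state energy $E\in[\frac12,\frac32]$, and put $\kappa=\sqrt{2-E}$. Then for every large integer $M$ there are $A\in(0,A_0]$ and a real function $q$, supported in $M-3\le r\le M-2$ and with $\|q\|_\infty\le Ce^{-\sqrt M}$, such that for $R=M$ and
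\[
W=\big(2+D+q-A\one_{r>M-h}\big)\one_{B_M}
\]
we have $\|T(E)^{-1}\|_{-1\to1}\le e^{\kappa M+2\sqrt M}$.
\end{lemma}

\begin{proof}
Put $\ell=10M$, $\delta=e^{-\sqrt M}$ and $\epsilon=e^{-\kappa M}$. The threshold for $M$ may depend on $D$.

\emph{Step 1: a radial well.} Let $Q^0$ be the operator $Q$ for $W=(2-A\one_{r>M-h})\one_{B_M}$. Let $\mu_j$ be its lowest eigenvalue at angular frequency $\pm j$. For $A=0$ we have $\mu_\ell>0$, by Lemma \ref{l:dtn}(3). The test function $(r-M+1)_+e^{i\ell\theta}$ shows that $\mu_\ell<0$ for $A=C_3/h$, where $C_3$ is independent of $h\le\frac12$. Fix $h$ with $2C_3h\le1$, put $A_0=C_3/h$, and choose $A\le A_0$ with $\mu_\ell=0$.

Lemma \ref{l:dtn}(3) gives $\mu_j-\mu_{j'}\ge(j^2-j'^2)/M^2$ for $j>j'\ge0$. By \eqref{e:ring}, $Q^0\ge\kappa^2$ on functions with zero trace. These have codimension one in each sector $e^{ij\theta}$, so the higher eigenvalues of each sector are at least $\kappa^2$. Hence $\ker Q^0$ is spanned by $g(r)\cos\ell\theta$ and $g(r)\sin\ell\theta$ for some $g$, and the rest of the spectrum lies outside $(-1/M,1/M)$.

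Normalize $g(r)=I_\ell(\kappa r)/I_\ell(\kappa(M-h))$ for $r\le M-h$. There $0\le g'/g\le\ell/r+\kappa$. So $g\ge c$ on $[M-4,M-h]$, and $|g|\le C$ on $[0,M]$.

\emph{Step 2: adding a radial tail.} Let $\chi(r)\in[0,1]$ be a cutoff equal to $1$ for $r\le M-3$ and to $0$ for $r\ge M-2$. Put
\[
y=\chi(r)\,\frac{I_0(\kappa r)}{I_0(\kappa M)},\qquad f_0=(-\Delta+\kappa^2)y=Q^0y .
\]
Then $f_0$ is bounded and supported in $M-3\le r\le M-2$. The functions $1$, $\cos\theta$ and $1/\cos\theta$ are linearly independent on $\{|\cos\theta|\ge\frac14\}$. So we can fix a bounded, real, even, $2\pi$-periodic function $b$, supported in that set, with mean $1$ and
\[
\int_0^{2\pi}b\cos\theta\,d\theta=0,\qquad\int_0^{2\pi}b\,\frac{\sin^2\theta}{\cos\theta}\,d\theta\ne0 .
\]
The function $f=f_0(r)b(\ell\theta)$ is orthogonal to $\ker Q^0$. Let $w\perp\ker Q^0$ solve $Q^0w=f$. It is real, even and $2\pi/\ell$-periodic in $\theta$, and its angular mean is $y$. By \eqref{e:Q2} and interior regularity, $\|w\|_1\le M^C$, and $|w|\le M^C$ on the support of $f$. Define
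\[
u=g\cos\ell\theta+\delta w,\qquad q=-\delta f/u,\qquad Q^1=Q^0+q,
\]
with $q=0$ where $f=0$. Since $|u|\ge c$ on the support of $f$, we have $\|q\|_\infty\le C\delta$. By construction $Q^1u=0$.

The operator $Q^1$ preserves parity in $\theta$. In each parity class it has exactly one eigenvalue in $(-1/(2M),1/(2M))$. The even one is $0$. With $e=g\sin\ell\theta$, the odd one is $(qe,e)/\|e\|^2+O(M\delta^2)$, where
\[
(qe,e)=-\delta\int f_0\,g\,r\,dr\int_0^{2\pi}b\,\frac{\sin^2\theta}{\cos\theta}\,d\theta+O(M^C\delta^2).
\]
Integration by parts gives $\int f_0\,g\,r\,dr=-\ell^2\int y\,g\,r^{-1}dr\le-cM$. Therefore
\begin{equation}\label{e:Q1gap}
\ker Q^1=\C u,\quad\text{and all other eigenvalues of $Q^1$ have modulus}\ \ge\delta M^{-C}.
\end{equation}

\emph{Step 3: coupling to the defect.} Write $T=T(E)=Q^1+D-i\gamma^\top(\Im\Lambda(E))\gamma$. Let $D$ be supported in $B_\rho$, and let $\Phi>0$ be the normalized ground state of $-\Delta+2+D$. Then $\Phi$ and its derivatives are $O(e^{-\kappa r})$ for $r\ge\rho+1$. Also $T\Phi$ is supported in $r\ge M-3$.

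The function $u-\delta y$ contains only angular frequencies of size at least $\ell$. So by Lemma \ref{l:dtn}(3), $Tu=Du+O(e^{-5M})$. The same function is annihilated by $-\Delta+\kappa^2$ in $B_{M-3}$. Since $I_j(\kappa r)/r^j$ increases, its norm in $L^2(B_\rho)$ is at most $M^C(\rho/(M-3))^\ell=O(e^{-5M})$. It follows that
\begin{equation}\label{e:small}
\|T\Phi\|_{-1}+\|Tu\|_{-1}\le M^C\epsilon,\qquad|(T\Phi,\Phi)|+|(Tu,u)|\le M^C\epsilon^2 .
\end{equation}
For $r\ge\rho$, the angular mean of $\Phi$ is $a_0K_0(\kappa r)$ with $a_0>0$. Green's formula gives $\int D\Phi\,I_0(\kappa r)\,dx=-2\pi a_0$. Hence
\begin{equation}\label{e:couple}
a:=(Tu,\Phi)=-\frac{2\pi a_0\delta}{I_0(\kappa M)}+O(e^{-4M}),\qquad|a|\ge c\,\delta\epsilon .
\end{equation}

\emph{Step 4: the lower bound.} Suppose that $\|v\|_1=1$ and $\|Tv\|_{-1}\le\delta^2\epsilon$. Let $\omega=(e^{-\kappa|r-M/2|/2}-e^{-\kappa M/8})_+$. Agmon's identity reads
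\[
\Re(Tv,\omega^2\bar v)=\|\nabla(\omega v)\|^2+\kappa^2\|\omega v\|^2-\|v\nabla\omega\|^2 .
\]
It shows that $v$ is $O(e^{-cM})$ in $H^1$ on $|r-M/2|\le1$. Use a cutoff varying in that annulus to split $v=v_{\rm in}+v_{\rm out}$. By \eqref{e:Q1}, both $(-\Delta+2+D-E)v_{\rm in}$ and $Q^1v_{\rm out}$ are $O(e^{-cM})$ in the dual norms. Since $E$ is a simple isolated eigenvalue, \eqref{e:Q1gap} and \eqref{e:Q2} give
\[
v=\alpha\Phi+\beta u+O(e^{-cM})\quad\text{in }H^1(B_M),\qquad M^{-C}\le|\alpha|+|\beta|\le M^C,
\]
with a smaller $c$. The symmetry of $T$ and \eqref{e:small} now give
\[
(Tv,u)=\alpha a+O(M^C\epsilon e^{-cM}),\qquad(Tv,\Phi)=\beta a+O(M^C\epsilon e^{-cM}).
\]
Both left sides are $O(M^C\delta^2\epsilon)$. For large $M$ this contradicts \eqref{e:couple}. So $\|T^{-1}\|\le\delta^{-2}\epsilon^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Choose a square well $D_1$ such that $H^{(1)}=-\Delta+2+D_1$ has ground state energy $1$. Let $\lambda\in(1,2]$ be its second min-max value.

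Given $D_n$, let $E_n$ and $\Phi_n$ be the ground state energy and normalized ground state of $H^{(n)}=-\Delta+2+D_n$, and put $\kappa_n=\sqrt{2-E_n}$. Choose $M_n$ much larger than the support of $D_n$, so large that Lemma \ref{l:ring} applies and
\[
s_n:=\|\Phi_n\|_{L^2(r>M_n-3)}\le M_ne^{-\kappa_nM_n}.
\]
With $A_n$ and $q_n$ from the lemma, set
\[
Y_n=q_n-A_n\one_{M_n-h<r<M_n}+2A_n\one_{M_n<r<M_n+h},\qquad D_{n+1}=D_n+Y_n .
\]
Finally let $V=2+D_1+\sum_nY_n$, which is bounded.

By \eqref{e:ring}, $-\Delta+2+\sum Y_n\ge2-\sup\|q_n\|_\infty$ for every finite or infinite sum. Apply the IMS localization formula with a partition of unity varying in $M_1/3<r<M_1/2$. It shows that $H$ and every $H^{(n)}$ have lowest min-max value $1+o(1)$, and second min-max value at least $\lambda-o(1)$, uniformly as $M_1\to\infty$. So for large $M_1$ the induction continues, and $H$ has a simple isolated ground state $\Phi$ with energy $E>0$.

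The difference $H-H^{(n)}$ is uniformly bounded and supported in $r\ge M_n-3$. Thus $(H-E_n)\Phi_n=O(s_n)$ in $L^2(\R^2)$, and its inner product with $\Phi_n$ is $O(s_n^2)$. The spectral gap gives $\Phi-\Phi_n=O(s_n)$ and $E-E_n=O(s_n^2)$. In particular $\eps_{M_n}\le Cs_n$, and $\kappa_n\to\kappa=\sqrt{2-E}$.

Now $V\one_{B_{M_n}}$ is the potential $W$ of Lemma \ref{l:ring}. By \eqref{e:lip}, $H_{M_n}$ has no resonance within $cM_n^{-1}e^{-\kappa_nM_n-2\sqrt{M_n}}$ of $E_n$. For large $n$, this disc contains the disc in the theorem. Theorem \ref{t:exist} then forces $\eps_{M_n}\ge e^{-\kappa_nM_n-3\sqrt{M_n}}$, which completes the proof.
\end{proof}

\section{Further generalizations}\label{s:further}

In \cite{LMW}, negative energies are treated under an extra nondegeneracy condition, and $E=0$ is left open. For existence, no such condition is needed.

\begin{proposition}
Let Assumption \ref{a:1} hold, except that $E\le0$, and let $M$ be large.
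\begin{enumerate}
\item If $E<0$, then $H_M$ has at least $m$ eigenvalues within $C\eps_M$ of $E$.
\item If $E=0$ and $d$ is odd, put $\delta=C_*M^d\eps_M^{1/2}\log(1/\eps_M)$ with $C_*$ large, and suppose $\delta\le1/(4M)$. Then the resolvent of $H_M$, continued in $k=\sqrt z$, has a pole with $|k|<\delta$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (1) follows from the quasimodes \eqref{e:quasi} and the spectral theorem, since the essential spectrum of $H_M$ is $[0,\infty)$.

For (2), note that $p_{1/2}=i$. By \eqref{e:rec}, $p_\nu$ is holomorphic and $|p_\nu|\le1$ in $|x|\le\frac12$ for all half-integers $\nu>0$. So \eqref{e:gard} and \eqref{e:wood} hold as functions of $k$ for $|k|\le1/(2M)$.

Suppose there is no pole in $|k|<\delta$. Then $H_M$ has no spectrum in $(-\delta^2,0)$. Hence $\|A^{-1}\|\le C/(\Im k)^2$ for $|k|\le\delta/2$ and $\Im k>0$. Put $Y=M^d\log(1/\eps_M)$. We have $|\det A|\le C^N$, and $|\det A|\ge(c\delta^2)^N$ at $k=i\delta/4$. Harnack's inequality gives $\|A^{-1}\|\le e^{CY}$ for $|k|\le\delta/2$. The half-disc argument of Section \ref{s:circle}, with $b=1$ and $\rho=\delta/Y$, then gives $\|T^{-1}\|\le C/\rho^2=C/(C_*^2\eps_M)$ at $k=0$. For large $C_*$ this contradicts \eqref{e:quasi}.
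\end{proof}

\section{Conclusions and perspectives}\label{s:concl}

A positive isolated eigenvalue always survives truncation as an exponentially close resonance. The best general rate is the first power of the tail $\eps_M$, while the second power is the typical one.

Several questions remain. The potential of Theorem \ref{t:sharp} is not periodic outside a compact set, and we do not know whether a crystal can exhibit the slower rate. For a fixed potential that changes sign at infinity, with $d\ge2$, Theorem \ref{t:asymp} remains conditional on $\Gamma_M$. For $d\ge2$ we also have no lower bound on the width matching the upper bound, because the part of $\tilde\phi$ with high angular frequency barely radiates. Finally, the threshold $E=0$ in even dimensions is not treated here.

\begin{thebibliography}{99}
\bibitem{AM} M. Aizenman and S. Molchanov, Localization at large disorder and at extreme energies: an elementary derivation, Comm. Math. Phys. 157 (1993).
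\bibitem{ADH} H. Ammari, B. Davies and E. O. Hiltunen, Convergence rates for defect modes in large finite resonator arrays, arXiv:2301.03402.
\bibitem{CT} J.-M. Combes and L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, Comm. Math. Phys. 34 (1973).
\bibitem{DSSW} D. C. Dobson, F. Santosa, S. P. Shipman and M. I. Weinstein, Resonances of a potential well with a thick barrier, SIAM J. Appl. Math. 73 (2013).
\bibitem{DZ} S. Dyatlov and M. Zworski, \emph{Mathematical Theory of Scattering Resonances}, AMS, 2019.
\bibitem{Kl} F. Klopp, Resonances for large one-dimensional ``ergodic'' systems, arXiv:1210.1000.
\bibitem{Lin} J. Lin, A perturbation approach for near bound-state resonances of photonic crystal with defect, European J. Appl. Math. 27 (2016).
\bibitem{LS13} J. Lin and F. Santosa, Resonances of a finite one-dimensional photonic crystal with a defect, SIAM J. Appl. Math. 73 (2013).
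\bibitem{LS15} J. Lin and F. Santosa, Scattering resonances for a two-dimensional potential well with a thick barrier, SIAM J. Math. Anal. 47 (2015).
\bibitem{LMW} J. Lu, J. L. Marzuola and A. B. Watson, Defect resonances of truncated crystal structures, SIAM J. Appl. Math. 82 (2022); arXiv:2006.07762.
\bibitem{vNW} J. von Neumann and E. Wigner, \"Uber merkw\"urdige diskrete Eigenwerte, Phys. Z. 30 (1929).
\bibitem{St99} P. Stefanov, Quasimodes and resonances: sharp lower bounds, Duke Math. J. 99 (1999).
\bibitem{St00} P. Stefanov, Resonances near the real axis imply existence of quasimodes, C. R. Acad. Sci. Paris 330 (2000).
\bibitem{SM} J. C. Stellman and J. L. Marzuola, Transmission and reflection coefficients for Schr\"odinger operators with truncated periodic potentials that support defect states, arXiv:2601.22544.
\bibitem{TZ} S.-H. Tang and M. Zworski, From quasimodes to resonances, Math. Res. Lett. 5 (1998).
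\bibitem{Wa} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.
\bibitem{We} F. Wegner, Bounds on the density of states in disordered systems, Z. Phys. B 44 (1981).
\end{thebibliography}

\end{document}
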